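\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Ass{\mathscr A}
\def\Ord{\mathscr O}
\def\Cone{\mathscr L}
\def\T{\mathbf T}
\def\one{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Lattice $P$-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected poset $P$ with $n$ elements, we realize Galashin's $P$-associahedron with integer vertex coordinates of $O(n\log^2n)$ bits. The facet normals of the explicit realizations of Sack and of Mantovani, Padrol, and Pilaud can force $\Omega(n^2)$ bits; ours are obtained by rounding effective resistances. Our bound is optimal up to the factor $\log^2 n$ among shallow truncations of the order polytope. We also identify the $P$-associahedron with the compactified configuration space of $P$ by explicit algebraic equations, whose solution is analytic up to the boundary. The lattice construction extends to affine poset cyclohedra.
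\end{abstract}

\maketitle

\section{Introduction}

Once a complex is known to be polytopal, one may ask for a realization on a small integer grid. Grids of polynomial size suffice for the permutohedron, the associahedron~\cite{Lod}, and stacked polytopes of fixed dimension~\cite{DS}. Galashin~\cite{Gal} introduced \emph{$P$-associahedra}, which include the first two families, and asked for a realization with integer vertices. Explicit inequalities were then found by Sack~\cite{Sack} and by Mantovani, Padrol, and Pilaud~\cite{MPP}. The vertices of their polytopes are rational, and become integral after a dilation.

In this paper we show that this dilation may have to be of order $2^{\Omega(n^2)}$, where $n=|P|$, and that a different choice of normal fan brings the exponent down to almost linear. These results are stated in Section~\ref{sec:i1}. Section~\ref{sec:i2} gives an explicit analytic form of Galashin's compactification theorem, and Section~\ref{sec:i3} treats affine posets.

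\subsection{Lattice $P$-associahedra}\label{sec:i1}

Let $P$ be a poset with $n\geq3$ elements and connected Hasse diagram. A \emph{pipe} is a convex subset $\tau\subseteq P$ with $|\tau|\geq2$ which is connected in the Hasse diagram. It is \emph{proper} if $\tau\neq P$. For disjoint pipes, write $\tau\to\tau'$ if some element of $\tau$ lies below some element of $\tau'$. A \emph{piping} is a set of proper pipes, pairwise nested or disjoint, on which $\to$ has no directed cycle. (These are the proper pipings of~\cite{Gal}.)

\begin{theorem}[{\cite[Theorem~1.2]{Gal}}]\label{thm:Gal}
The pipings of $P$ form the boundary complex of a simplicial polytope of dimension $n-2$.
\end{theorem}

The dual simple polytope is the \emph{$P$-associahedron} $\Ass(P)$. We look for it in the space $V:=\R^P/\R\one$, with the lattice $\Z^P/\Z\one$. For $x\in V$ and $\tau\subseteq P$, let $\diam_\tau(x):=\max_{i\in\tau}x_i-\min_{i\in\tau}x_i$. The \emph{size} of a lattice polytope in $V$ is the maximum of $\diam_P$ over its vertices. Thus size at most $M$ means that each vertex has a representative in $\{0,1,\dots,M\}^P$.

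We regard $v\in\R^\tau$ as the linear form $v(x)=\sum_{i\in\tau}v(i)x_i$, and write $v(S):=\sum_{i\in S}v(i)$. A \emph{normal} for a pipe $\tau$ is a vector $v_\tau\in\R^\tau$ such that $v_\tau(\tau)=0$ and $v_\tau(F)>0$ for every \emph{proper filter} $F$ of $\tau$, that is, every order filter other than $\emptyset$ and $\tau$. Equivalently, $v_\tau$ is positive away from the origin on the order cone $\Cone(\tau)$ of order-preserving maps $\tau\to\R$ modulo constants. Given a normal $v_\tau$ and a number $h_\tau$ for each pipe, put
\[
\Ass(v,h):=\{x\in V\mid v_P(x)=h_P,\ \text{and } v_\tau(x)\geq h_\tau\text{ for all proper pipes }\tau\}.
\]

\begin{definition}\label{dfn:trunc}
We call $\Ass(v,h)$ a \emph{truncation} if it is bounded and the sets of inequalities that are tight at its points are exactly the pipings. A truncation is \emph{shallow} if all $h_\tau$ are nonnegative and the following holds whenever $\tau$ and $\tau'=\tau\setminus\{j\}$ are pipes with $|\tau'|\geq3$: the inequality $v_{\tau'}(x)\geq h_{\tau'}$ is satisfied at every vertex of the order polytope $\{x\in\Cone(\tau)\mid v_\tau(x)=h_\tau\}$ that is not constant on $\tau'$.
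\end{definition}

Every truncation is a realization of $\Ass(P)$. In a shallow one, the cut for $\tau'$ removes no vertex of the order polytope of $\tau$ other than the one it is meant to remove. The construction of~\cite{Gal} gives a shallow truncation when each cut is much smaller than the previous ones. The realizations of~\cite{Sack,MPP} use the \emph{standard normals}
\[
\alpha_\tau(x):=\sum_{i,j\in\tau:\ i\lessdot j}(x_j-x_i).
\]
Sack takes $h_\tau=n^{2|\tau|}$, and for a chain, $h_\tau=\binom{|\tau|}2$ gives Loday's associahedron~\cite{Lod}. Both are shallow.

Let $t(\tau)$ be the number of spanning trees of the Hasse diagram of $\tau$. All logarithms are natural.

\begin{theorem}[Lattice $P$-associahedron]\label{thm:main}
Let $K:=\lfloor2n+\log t(P)\rfloor$. Let $v_\tau$ be the integer normals of Definition~\ref{dfn:v}, and let $h_\tau:=K!\,(5n)^{|\tau|}$. Then $\Ass(v,h)$ is a shallow truncation and a lattice polytope of size at most
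\[
K!\,(5n)^n\leq\exp\big((1+o(1))\,n\log^2n\big).
\]
\end{theorem}

The last estimate uses $t(P)\leq n^{n-2}$. If $P$ has $O(n)$ covering relations then $t(P)=2^{O(n)}$, and the size is $2^{O(n\log n)}$. The vertices are given by the recursion~\eqref{eq:rec}.

Our second result shows that the standard normals cannot achieve such a bound, and that the exponent is nearly optimal.

\begin{theorem}\label{thm:lower}\
\begin{enumerate}
\item[(i)] For each $L\geq1$, there is a poset with $n=3L+2$ elements for which every lattice truncation with standard normals has size at least $2^{L^2-1}$.
\item[(ii)] For each $n\geq24$ divisible by $8$, there is a poset with $n$ elements for which every shallow lattice truncation, with arbitrary normals, has size at least $2^{n/16}/(2\sqrt n)$.
\end{enumerate}
\end{theorem}

Hence the smallest size of a shallow lattice truncation, in the worst case over posets with at most $n$ elements, is $2^{n^{1+o(1)}}$. In particular, the polynomial size of Loday's associahedron does not persist in this class.

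\begin{remark}
Exponentially growing right-hand sides were used by Devadoss~\cite{Dev} and Sack~\cite{Sack}. Sack also observed that $\alpha_\tau$ may be replaced by other forms that approximate $\diam_\tau$, and Proposition~\ref{prop:real} is a version of his argument. What is new in Theorem~\ref{thm:main} is the choice of normals and the resulting control of denominators.
\end{remark}

\begin{question}
Can the factor $\log^2n$ be removed from Theorem~\ref{thm:main}? Is there an exponential lower bound for all lattice realizations of $\Ass(P)$? We do not know the answer to either question. Our proof of Theorem~\ref{thm:lower}(ii) uses shallowness in an essential way.
\end{question}

\subsection{Compactifications}\label{sec:i2}

For a pipe $\tau$, let $\Ord(\tau):=\{x\in\Cone(\tau)\mid\alpha_\tau(x)=1\}$, and let $\rho_\tau(x):=x|_\tau/\alpha_\tau(x)$, taken modulo constants. Let $\Cone^\circ(P)$ be the interior of $\Cone(P)$. The space $\Comp(P)$ is the closure of the image of
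\[
\rho=(\rho_\tau)_\tau:\Cone^\circ(P)\to\prod_\tau\Ord(\tau).
\]
It has one stratum for each piping. By~\cite[Theorem~1.10]{Gal}, there is a homeomorphism $\Ass(P)\to\Comp(P)$ sending open faces to strata; the proof relies on the generalized Poincar\'e conjecture. Mantovani, Padrol, and Pilaud~\cite{MPP} deduced from the work of Gaiffi~\cite{Gai} that the corresponding real blow-up is $C^\infty$-diffeomorphic to the polytope. We give equations for such a map.

\begin{theorem}\label{thm:comp}
Let $\Ass(\alpha,h)$ be any truncation with standard normals. For each $y$ in its relative interior, there is a unique $x\in\Cone^\circ(P)$ such that
\begin{equation}\label{eq:main}
\frac{\prod_{j\lessdot i}(x_i-x_j)}{\prod_{j\gtrdot i}(x_j-x_i)}
=\prod_{\text{proper pipes }\tau\ni i}\big(\alpha_\tau(y)-h_\tau\big)^{\alpha_\tau(i)}
\qquad\text{for all }i\in P.
\end{equation}
The map $y\mapsto\rho(x)$ extends to a semialgebraic homeomorphism $\Phi:\Ass(\alpha,h)\to\Comp(P)$ sending each open face onto the corresponding stratum. At every point of the polytope, including the boundary, $\Phi$ is real-analytic and has injective differential.
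\end{theorem}

\begin{example}
If the Hasse diagram of $P$ is a tree, the solution of~\eqref{eq:main} is given by $x_j-x_i=\prod_\tau(\alpha_\tau(y)-h_\tau)$ for $i\lessdot j$, where $\tau$ runs over the proper pipes containing $i$ and $j$.
\end{example}

\subsection{Affine poset cyclohedra}\label{sec:i3}

An \emph{affine poset} $\tilde P$ of order $n\geq2$ is a partial order $\preceq$ on $\Z$, invariant under $i\mapsto i+n$, such that $i\prec i+n$ for all $i$, and such that for all $i,j$ we have $i\preceq j+kn$ for some $k$. Its proper pipes are the convex connected sets that have at least two elements, no two of them congruent modulo $n$. Its pipings are required to be invariant under the shift by $n$. By~\cite[Theorem~1.12]{Gal}, the pipings, viewed as sets of shift classes of pipes, form the boundary complex of a simplicial $(n-1)$-polytope. The dual polytope is the \emph{affine poset cyclohedron}.

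Let $V_c$ be the affine space of sequences $(x_i)_{i\in\Z}$ satisfying $x_{i+n}=x_i+c$, modulo constants.

\begin{theorem}\label{thm:aff}
Let $K:=\lfloor2n+n\log n\rfloor$ and $c:=K!\,(5n)^{n+1}=2^{O(n\log^2n)}$. The cyclohedron of every affine poset of order $n$ has a realization in $V_c$ whose vertices are order-preserving integer sequences.
\end{theorem}

\section{Lattice $P$-associahedra}

\subsection{Vertices and their denominators}

A piping $\T$, together with $P$ and all singletons, forms a rooted tree under inclusion. A maximal piping has $n-2$ pipes by Theorem~\ref{thm:Gal}, so its tree is binary. By convexity and acyclicity, one of the two children of each internal node $\sigma$ is a filter of $\sigma$. We write $\sigma=A\sqcup B$, where $B$ is this filter.

Fix normals $v_\tau$, numbers $h_\tau$, and a maximal piping $\T$. For each node $\sigma$, we define $x^\sigma\in\R^\sigma/\R\one$ recursively, starting from the leaves. For $\sigma=A\sqcup B$, let $x'\in\R^\sigma$ consist of the representative of $x^A$ with maximum $0$ and the representative of $x^B$ with minimum $0$. Set
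\begin{equation}\label{eq:rec}
x^\sigma:=x'+g_\sigma\one_B,\qquad g_\sigma:=\frac{h_\sigma-v_\sigma(x')}{v_\sigma(B)}.
\end{equation}
By induction, $x^\sigma$ is the unique solution of the equations $v_\tau(x)=h_\tau$, where $\tau$ runs over the internal nodes contained in $\sigma$. Write $x^\T:=x^P$. If $\Ass(v,h)$ is a truncation, its vertices are the points $x^\T$.

\begin{proposition}\label{prop:real}
Suppose that $1\leq v_\tau(F)\leq C$ for all pipes $\tau$ and all proper filters $F$ of $\tau$. Let $N>0$, $R>2C$, and $h_\tau:=NR^{|\tau|}$. Then $\Ass(v,h)$ is a shallow truncation, and its vertices are order-preserving and satisfy $\diam_P(x)\leq h_P$.
\end{proposition}

\begin{proof}
Up to a constant, an order-preserving map $x$ on $\tau$ is a nonnegative combination of indicators of proper filters, with coefficients adding up to $\diam_\tau(x)$. Therefore
\begin{equation}\label{eq:diam}
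\diam_\tau(x)\leq v_\tau(x)\leq C\diam_\tau(x)\qquad\text{for }x\in\Cone(\tau).
\end{equation}
Put $\eta_k:=NR^k$ and fix a maximal piping $\T$. We show by induction that for each internal node $\sigma=A\sqcup B$, the map $x^\sigma$ is order-preserving and $g_\sigma>\eta_{|\sigma|-1}$.

The vector $x'$ is order-preserving, and its diameter is $\diam_A(x^A)+\diam_B(x^B)$. By~\eqref{eq:diam}, this is at most $\eta_{|\sigma|-1}$ if one child is a singleton, and at most $2\eta_{|\sigma|-2}\leq\eta_{|\sigma|-1}$ otherwise. Hence $v_\sigma(x')\leq C\eta_{|\sigma|-1}$, and
\[
g_\sigma\geq\frac{R-C}{C}\,\eta_{|\sigma|-1}>\eta_{|\sigma|-1}.
\]
Since $B$ is a filter, $x^\sigma$ is order-preserving. This completes the induction.

Let $\tau\notin\T$ be a proper pipe, and let $\sigma$ be the smallest node containing it. Then $\tau\subsetneq\sigma$, and $\tau$ meets both children of $\sigma$. Thus
\[
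v_\tau(x^\T)\geq\diam_\tau(x^\T)\geq g_\sigma>\eta_{|\sigma|-1}\geq h_\tau.
\]
It follows that $x^\T$ is a simple vertex of the polyhedron $\Ass(v,h)$, and that its set of tight inequalities is exactly $\T$.

Each edge at $x^\T$ is obtained by relaxing one inequality $\tau\in\T$. By Theorem~\ref{thm:Gal}, $\T\setminus\{\tau\}$ lies in a second maximal piping $\T'$, so this edge ends at $x^{\T'}$. The graph of a pointed polyhedron is connected. Hence the points $x^\T$ are all the vertices, there are no unbounded edges, and $\Ass(v,h)$ is a simple polytope whose faces are indexed by pipings.

The bound on $\diam_P$ follows from~\eqref{eq:diam}. Finally, a vertex of the order polytope in Definition~\ref{dfn:trunc} has the form $x=h_\tau\one_F/v_\tau(F)$ for a proper filter $F$. If $x$ is not constant on $\tau'$, then $v_{\tau'}(x)\geq h_\tau/C>h_{\tau'}$. So the truncation is shallow.
\end{proof}

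Each step of~\eqref{eq:rec} divides by $v_\sigma(B)$. We need one common denominator for all maximal pipings, and for this we control the \emph{sum} of these divisors along a branch. Set $K_\sigma:=0$ for a leaf, and
\[
K_\sigma:=v_\sigma(B)+\max(K_A,K_B)\qquad\text{for }\sigma=A\sqcup B.
\]

\begin{lemma}\label{lem:denom}
If all $v_\tau$ and $h_\tau$ are integral, then $K_\sigma!\,x^\sigma$ is a lattice point for each node $\sigma$.
\end{lemma}

\begin{proof}
Let $k:=v_\sigma(B)$ and $k':=\max(K_A,K_B)$. By induction, $k'!\,x'$ is an integer vector. By~\eqref{eq:rec}, so is $k\cdot k'!\,x^\sigma$. It remains to note that $k\cdot k'!$ divides $(k+k')!$.
\end{proof}

\subsection{Normals from spanning trees}

Let $\tau$ be a pipe. For an edge $i\lessdot j$ of its Hasse diagram, let $p_\tau(i,j)$ be the probability that this edge belongs to a uniformly random spanning tree. By Kirchhoff's theorem, $p_\tau(i,j)$ is the effective resistance between $i$ and $j$. By Rayleigh's monotonicity principle, this probability does not increase when other edges are added to a connected graph; see~\cite[Chapters~2 and~4]{LP}. Define
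\[
\bar v_\tau(x):=\sum_{i,j\in\tau:\ i\lessdot j}p_\tau(i,j)\,(x_j-x_i).
\]
For a proper filter $F$, the number $\bar v_\tau(F)$ is the expected number of tree edges between $F$ and $\tau\setminus F$. In particular,
\begin{equation}\label{eq:barv}
1\leq\bar v_\tau(F)\leq n-1.
\end{equation}
The next estimate is a graph version of the determinant argument for online leverage scores due to Cohen, Musco, and Pachocki~\cite{CMP}; see also~\cite{WY}.

\begin{lemma}\label{lem:log}
Let a pipe $\sigma$ be the disjoint union of a connected ideal $A$ and a connected filter $B$, both nonempty. Then
\[
\bar v_\sigma(B)\leq1+\log\frac{t(\sigma)}{t(A)\,t(B)}.
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_k$ be the edges between $A$ and $B$. Let $G_s$ be the graph formed by the edges inside $A$, the edges inside $B$, and $e_1,\dots,e_s$. Let $t_s$ be its number of spanning trees, so that $t_1=t(A)t(B)$ and $t_k=t(\sigma)$. For $s\geq2$, a random spanning tree of $G_s$ contains $e_s$ with probability $1-t_{s-1}/t_s$. By monotonicity,
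\[
p_\sigma(e_s)\leq1-t_{s-1}/t_s\leq\log(t_s/t_{s-1}).
\]
Sum over $s\geq2$ and add $p_\sigma(e_1)\leq1$.
\end{proof}

We now round $\bar v_\tau$. Let $\Pi_\tau$ be the polytope of all $w\in\R^\tau$ such that
\[
w(\tau)=0,\qquad w(F)\geq1\ \text{ for all proper filters }F,\qquad
\lfloor\bar v_\tau(i)\rfloor\leq w(i)\leq\lceil\bar v_\tau(i)\rceil\ \text{ for all }i.
\]
It contains $\bar v_\tau$ by~\eqref{eq:barv}. The following is an instance of the integrality of polyhedra defined by crossing families~\cite{Fuj}. We include a direct proof.

\begin{lemma}\label{lem:round}
The vertices of $\Pi_\tau$ are integral.
\end{lemma}

\begin{proof}
Let $w$ be a vertex, and suppose that $Z:=\{i\mid w(i)\notin\Z\}$ is nonempty. Let $\mathcal F$ be the family of proper filters with $w(F)=1$, and let $\mathcal I$ be the family of their complements. Suppose that $X,Y$ belong to the same one of these two families, with $X\cap Y\neq\emptyset$ and $X\cup Y\neq\tau$. Then $X\cap Y$ also belongs to that family, because $w(X\cap Y)+w(X\cup Y)=w(X)+w(Y)$.

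Among the sets in $\mathcal F\cup\mathcal I\cup\{\tau\}$ that meet $Z$, choose $X$ with $|X\cap Z|$ minimal. Since $w(X)$ is an integer, $X\cap Z$ contains two distinct elements $i,j$. Some $Y\in\mathcal F$ contains exactly one of them, since otherwise $w\pm\epsilon(\one_{\{i\}}-\one_{\{j\}})\in\Pi_\tau$ for small $\epsilon$.

If $X=\tau$, then $Y$ contradicts minimality. Otherwise, replacing $Y$ by its complement if necessary, we may assume that $X$ and $Y$ lie in the same family. Take $X\cap Y$ if $X\cup Y\neq\tau$, and take $\tau\setminus Y$ if $X\cup Y=\tau$. In both cases we obtain a member of $\mathcal F\cup\mathcal I$ that lies in $X$ and contains exactly one of $i,j$. This again contradicts minimality.
\end{proof}

\begin{definition}\label{dfn:v}
Fix a numbering of the elements of $P$. For each pipe $\tau$, let $v_\tau\in\Z^\tau$ be the lexicographically smallest vertex of $\Pi_\tau$.
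\end{definition}

Each coordinate of $v_\tau-\bar v_\tau$ has absolute value less than $1$, and the coordinates add up to zero. Hence for every proper filter $F$,
\begin{equation}\label{eq:error}
1\leq v_\tau(F)\leq\bar v_\tau(F)+\min(|F|,|\tau\setminus F|)\leq2n.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

By~\eqref{eq:error}, Proposition~\ref{prop:real} applies with $C=2n$, $R=5n$, and $N=K!$. It remains to show that the vertices are lattice points. Fix a maximal piping. We claim that every node $\sigma$ satisfies
\begin{equation}\label{eq:K}
K_\sigma\leq2(|\sigma|-1)+\log t(\sigma).
\end{equation}
This is clear for leaves. Let $\sigma$ have children $\sigma_1,\sigma_2$, numbered so that $K_{\sigma_1}\geq K_{\sigma_2}$. By Lemma~\ref{lem:log}, \eqref{eq:error}, and induction,
\[
K_\sigma\leq\Big(1+\log\frac{t(\sigma)}{t(\sigma_1)t(\sigma_2)}+|\sigma_2|\Big)+2(|\sigma_1|-1)+\log t(\sigma_1).
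\]
Since $1+|\sigma_2|\leq2|\sigma_2|$ and $t(\sigma_2)\geq1$, this gives~\eqref{eq:K}.

Thus $K_P\leq K$ for every maximal piping. By Lemma~\ref{lem:denom}, all vertices of the polytope with right-hand sides $(5n)^{|\tau|}$ become lattice points after multiplication by $K!$. The dilated polytope is $\Ass(v,h)$. \qed

\section{Lower bounds}

In both posets below, every element is minimal or maximal. Thus every connected set with at least two elements is a pipe. Call an ordering of $P$ \emph{connected} if all of its initial segments are connected. The initial segments of sizes $2,\dots,n-1$ then form a maximal piping, so a connected ordering determines a vertex of any truncation. By~\eqref{eq:rec}, the restriction of this vertex to an initial segment depends, modulo constants, only on the ordering of that segment. Any increasing sequence of connected subsets occurs among the initial segments of some connected ordering.

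\subsection{Proof of Theorem~\ref{thm:lower}(i)}

Let $P$ have maximal elements $u_0,\dots,u_L$ and minimal elements $a_1,\dots,a_L$, $b_0,\dots,b_{L-1}$, and $c$. The relations are
\[
a_j\lessdot u_i\ \text{ for all }i,j,\qquad b_i\lessdot u_i,u_{i+1}\ \text{ for }0\leq i<L,\qquad c\lessdot u_0.
\]
Suppose that $\Ass(\alpha,h)$ is a lattice truncation of size $M$. For $1\leq k\leq L+1$, consider the connected ordering
\[
u_0,\ b_0,\ c,\quad a_1,\dots,a_{k-1},\quad u_1,b_1,u_2,\dots,b_{L-1},u_L,\quad a_k,\dots,a_L,
\]
and the one obtained from it by exchanging $b_0$ and $c$. Let $\delta\in\Z^P$ be the difference of the two vertices, normalized by $\delta(u_0)=0$.

The restriction of $\delta$ to $\{u_0,b_0,c\}$ does not depend on $k$. It is nonzero, because the inequality for $\{u_0,b_0\}$ is tight at only one of the two vertices. It is annihilated by $\alpha_{\{u_0,b_0,c\}}$. Therefore $\delta(b_0)=-\delta(c)=D$ for an integer $D$ that is independent of $k$ and satisfies $0<|D|\leq2M$.

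Let $\tau$ and $\tau\cup\{i\}$ be consecutive initial segments with $|\tau|\geq3$. Both $\alpha_\tau$ and $\alpha_{\tau\cup\{i\}}$ vanish on $\delta$. Subtracting, we see that $\delta(i)$ is the average of $\delta$ over the neighbors of $i$ in $\tau$. This gives in turn
\[
\delta(a_1)=\dots=\delta(a_{k-1})=0,\qquad\delta(u_i)=\delta(b_{i-1})/k,\qquad\delta(b_i)=\delta(u_i)\qquad(i\geq1).
\]
Hence $D/k^L=\delta(u_L)$ is an integer for every $k\leq L+1$, so $\lcm(1,\dots,L+1)^L$ divides $D$. Since $\lcm(1,\dots,L+1)\geq2^L$ (see~\cite{Far}), we get $2M\geq2^{L^2}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

Write $n=8(m+1)$, where $m\geq2$. Let $P$ consist of the tuples $(k,a,b,c)$ with $0\leq k\leq m$ and $a,b,c\in\{0,1\}$. We call $k$ the \emph{level}. Join $(k,a,b,c)$ to $(k+1,a',b',c')$ in the Hasse diagram when $b=a'$, with the element of even level being the smaller one. Two elements of level $1$ that share $a$ or $b$ have a common neighbor, and it follows that $P$ is connected.

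A \emph{pair} is a set $\{(k,a,b,0),(k,a,b,1)\}$. Its two elements have the same neighbors. For $k<m$, four of these neighbors have level $k+1$, and they form two pairs.

Suppose that $\Ass(v,h)$ is a shallow lattice truncation of size $M$. Note that $v_\tau(i)$ is positive for maximal $i\in\tau$ and negative for minimal $i\in\tau$. For pipes with $|\tau|\geq3$, we study the weights
\[
\nu_\tau(i):=|v_\tau(i)|/h_\tau,\qquad\nu_\tau(S):=\sum_{i\in S}\nu_\tau(i).
\]

\begin{lemma}\label{lem:nu}
Let $\tau$ and $\tau\setminus\{i\}$ be pipes, where $i\in\tau$. Then $h_\tau>0$ and $\nu_\tau(i)\leq1$. If $\tau'=\tau\setminus\{j\}$ is a pipe containing $i$ and $|\tau'|\geq3$, then $\nu_\tau(i)\leq\nu_{\tau'}(i)$.
\end{lemma}

\begin{proof}
Let $x$ be the vertex of a connected ordering passing through $\tau\setminus\{i\}$ and $\tau$. It is order-preserving, since the right-hand sides are nonnegative. For each neighbor $i'$ of $i$, the inequality for $\{i,i'\}$ is not tight, so $|x_i-x_{i'}|\geq1$. Thus $x$ remains order-preserving if $x_i$ is moved by $1$ toward its neighbors. Applying $v_\tau$ gives $h_\tau-|v_\tau(i)|\geq0$, which proves the first claim. Every pipe with at least three elements has such an element $i$, so all weights are well defined.

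For the second claim, $h_\tau\one_{\{i\}}/v_\tau(i)$ is a vertex of the order polytope of $\tau$, and it is not constant on $\tau'$. Shallowness gives $h_\tau v_{\tau'}(i)/v_\tau(i)\geq h_{\tau'}$.
\end{proof}

We first find a very small weight. Choose a pair $S_0$ of level $0$ and put $\tau_0:=S_0$. Given $S_k$ and $\tau_k$, let $G_{k+1}$ be the set of four neighbors of $S_k$ of level $k+1$, and put $\tau_{k+1}:=\tau_k\cup G_{k+1}$. This is a pipe. Of the two pairs in $G_{k+1}$, let $S_{k+1}$ be one of smallest $\nu_{\tau_{k+1}}$-weight.

Let $1\leq k<m$. The neighbors of $G_{k+1}$ in $\tau_{k+1}$ are exactly the elements of $S_k$. So $S_k\cup G_{k+1}$ is a proper filter of $\tau_{k+1}$ if $k$ is odd, and the complement of one if $k$ is even. In both cases,
\[
\nu_{\tau_{k+1}}(G_{k+1})<\nu_{\tau_{k+1}}(S_k).
\]
Now add the elements of $G_{k+1}$ to $\tau_k$ one at a time. At each stage, deleting one element of $S_k$ leaves a connected set, because the other element has the same neighbors. Lemma~\ref{lem:nu} therefore gives $\nu_{\tau_{k+1}}(S_k)\leq\nu_{\tau_k}(S_k)$. Combining the two inequalities,
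\[
\nu_{\tau_{k+1}}(S_{k+1})\leq\tfrac12\,\nu_{\tau_k}(S_k).
\]
We have $\nu_{\tau_1}(S_1)\leq2$ by Lemma~\ref{lem:nu}. Writing $\tau:=\tau_m$, we find $i\in S_m$ with
\begin{equation}\label{eq:small}
\nu_\tau(i)\leq2^{1-m}.
\end{equation}

Next we bound this weight from below. Let $j\in\tau\setminus\{i\}$ and $A:=\tau\setminus\{i,j\}$. The set $A$ meets $G_m$, whose elements have the same neighbors in $\tau$, and it meets every pair of lower level in $\tau$. Hence $A$, $A\cup\{i\}$, and $A\cup\{j\}$ are connected. Take a connected ordering of $A$, continue it either by $i,j$ or by $j,i$, and complete both to connected orderings of $P$.

The difference $\delta$ of the two vertices is constant on $A$; normalize it to vanish there. It does not vanish on $\tau$, since the inequality for $A\cup\{i\}$ is tight at only one of the two vertices. As $v_\tau(i)\delta_i+v_\tau(j)\delta_j=0$, both $\delta_i$ and $\delta_j$ are nonzero integers. Their absolute values are at most $2M$, so $|v_\tau(j)|\leq2M|v_\tau(i)|$.

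Finally, take a vertex with $v_\tau(x)=h_\tau$, and shift it so that its coordinates lie in $[-M/2,M/2]$. Then
\[
h_\tau\leq\frac M2\sum_{j\in\tau}|v_\tau(j)|\leq nM^2|v_\tau(i)|.
\]
Together with~\eqref{eq:small}, this gives $nM^2\geq2^{m-1}=2^{n/8-2}$. \qed

\section{An explicit map to the compactification}

The two sides of~\eqref{eq:main} come from gradients of convex potentials of the kind used by Guillemin~\cite{Gui} for toric varieties. We compare them in coordinates adapted to a stratum. Such coordinates appear in~\cite{Sin} and in~\cite[Section~3]{Gal}. We start with a standard fact.

\begin{lemma}\label{lem:leg}
Let $\ell_1,\dots,\ell_s$ be affine functions on a real affine space with direction space $W$. Suppose that their linear parts $d\ell_k$ span $W^*$, and that $U:=\{\ell_1>0,\dots,\ell_s>0\}$ is nonempty. Then $p\mapsto\sum_k\log\ell_k(p)\,d\ell_k$ is an analytic diffeomorphism $U\to W^*$.
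\end{lemma}

\begin{proof}
The map is the gradient of $f:=\sum_k(\ell_k\log\ell_k-\ell_k)$, whose Hessian $\sum_k(d\ell_k)^2/\ell_k$ is positive definite. So it is an injective local diffeomorphism. For any affine function $\ell$, the function $f-\ell$ is continuous on $\overline U$ and has compact sublevel sets, so it attains its minimum. At a boundary point, its derivative toward a point of $U$ is $-\infty$. Hence the minimum is attained in $U$, and there $df=d\ell$.
\end{proof}

For an edge $e=(i\lessdot j)$, write $x_e:=x_j-x_i$, and let $\epsilon_e\in V^*$ be the form $x\mapsto x_e$. For a proper pipe $\tau$, put $X_\tau(y):=\alpha_\tau(y)-h_\tau$. Taking logarithms turns~\eqref{eq:main} into the equation
\begin{equation}\label{eq:log}
\sum_e\log(x_e)\,\epsilon_e=\sum_{\tau\neq P}\log X_\tau(y)\,\alpha_\tau\qquad\text{in }V^*.
\end{equation}
By Lemma~\ref{lem:leg}, it has a unique solution $x\in\Cone^\circ(P)$. This defines $\Phi$ on the relative interior of the polytope.

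\subsection{Coordinates near a stratum}

Fix a piping $\T$ and put $\T^+:=\T\cup\{P\}$. For $\sigma\in\T^+$, let $E_\sigma$ be the set of edges that join different children of $\sigma$. These sets partition the edges of $P$. Let $V_\sigma$ be the space of functions on $P$ that vanish outside $\sigma$, are constant on each child of $\sigma$, and have sum zero. Then $V=\bigoplus_\sigma V_\sigma$. Put
\[
Z_\sigma:=\{w\in V_\sigma\mid\alpha_\sigma(w)=1,\ w_e>0\text{ for }e\in E_\sigma\},\qquad Z_\T:=\prod_{\sigma\in\T^+}Z_\sigma.
\]
Each $Z_\sigma$ is a nonempty open face of $\Ord(\sigma)$.

We use the following description of the strata~\cite[Lemma~3.8 and Proposition~3.11]{Gal}. The stratum of $\Comp(P)$ indexed by $\T$ is in bijection with $Z_\T$. The point corresponding to $z=(z^\sigma)$ has $\tau$-component $\rho_\tau(z^\sigma)$, where $\sigma$ is the smallest member of $\T^+$ containing $\tau$. Here $\alpha_\tau(z^\sigma)>0$.

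\begin{lemma}\label{lem:Psi}
The map $\Psi:Z_\T\times\R^{\T^+}\to V^*$ given by
\[
\Psi(z,r):=\sum_{\sigma\in\T^+}\Big(r_\sigma\alpha_\sigma+\sum_{e\in E_\sigma}\log(z^\sigma_e)\,\epsilon_e\Big)
\]
is an analytic diffeomorphism.
\end{lemma}

\begin{proof}
The summand indexed by $\tau$ vanishes on $V_\sigma$ unless $\tau\supseteq\sigma$. The summand indexed by $\sigma$ restricts on $V_\sigma$ to $\sum_{e\in E_\sigma}\log(w_e)\,\epsilon_e$, where $w:=\exp(r_\sigma)z^\sigma$. Since $\sigma$ is connected, the forms $\epsilon_e$ with $e\in E_\sigma$ span $V_\sigma^*$. By Lemma~\ref{lem:leg}, this restriction is a diffeomorphism $Z_\sigma\times\R\to V_\sigma^*$. Thus $\Psi$ is triangular, and it can be inverted analytically one pipe at a time, starting with $P$.
\end{proof}

For $z\in Z_\T$ and $t\in\R^{\T^+}$, let $\pi_\sigma$ be the product of $t_\tau$ over all $\tau\in\T^+$ containing $\sigma$, and put
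\[
x(z,t):=\sum_{\sigma\in\T^+}\pi_\sigma z^\sigma.
\]
On a given $\sigma\in\T^+$, the summands indexed by pipes not contained in $\sigma$ are constant. Therefore, modulo constants,
\begin{equation}\label{eq:factor}
x(z,t)|_\sigma=\pi_\sigma\,g^\sigma(z,t),
\end{equation}
where $g^\sigma$ is a polynomial map that equals $z^\sigma$ when $t_\tau=0$ for all $\tau\in\T$.

\subsection{Proof of Theorem~\ref{thm:comp}}

Let $y_0$ belong to the open face $F_\T$ of $\Ass(\alpha,h)$ indexed by $\T$. For $y$ near $y_0$, we look for the solution of~\eqref{eq:log} in the form $x=x(z,t)$, where
\[
t_\tau=X_\tau(y)\exp(r_\tau)\ \text{ for }\tau\in\T,\qquad t_P=\exp(r_P).
\]
By~\eqref{eq:factor}, the terms $\log X_\tau(y)\,\alpha_\tau$ with $\tau\in\T$ cancel, and~\eqref{eq:log} becomes
\begin{equation}\label{eq:reg}
\sum_{\sigma\in\T^+}\Big(r_\sigma\alpha_\sigma+\sum_{e\in E_\sigma}\log\big(g^\sigma_e(z,t)\big)\,\epsilon_e\Big)=\sum_{\tau\notin\T^+}\log X_\tau(y)\,\alpha_\tau.
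\end{equation}
For $y\in F_\T$, the left-hand side equals $\Psi(z,r)$. By Lemma~\ref{lem:Psi} and the analytic implicit function theorem, \eqref{eq:reg} has an analytic solution $(z(y),r(y))$ on a neighborhood of $y_0$ in the hyperplane $\{\alpha_P=h_P\}$. If $y$ is an interior point of the polytope in this neighborhood, then $x(z,t)\in\Cone^\circ(P)$, so $x(z,t)$ is the solution of~\eqref{eq:log}.

Let $\tau$ be any pipe, and let $\sigma$ be the smallest member of $\T^+$ containing it. By~\eqref{eq:factor}, we have $\rho_\tau(x)=\rho_\tau(g^\sigma(z,t))$. Since $\alpha_\tau(z^\sigma)>0$, the right-hand side is analytic in $y$ near $y_0$, and on $F_\T$ it equals $\rho_\tau(z^\sigma(y))$. These local extensions of $\Phi$ agree on the interior of the polytope, which is dense. So $\Phi$ extends analytically to the whole polytope. It sends $F_\T$ to the stratum indexed by $\T$, by the map $y\mapsto z(y)$.

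We claim that this map $F_\T\to Z_\T$ is a diffeomorphism. Let $N\subseteq V^*$ be spanned by the forms $\alpha_\sigma$ with $\sigma\in\T^+$, so that $V^*/N$ is dual to the direction space of $F_\T$. By Lemma~\ref{lem:leg}, the right-hand side of~\eqref{eq:reg} induces a diffeomorphism $F_\T\to V^*/N$. Since $\Psi(z,r)=\Psi(z,0)+\sum_\sigma r_\sigma\alpha_\sigma$, Lemma~\ref{lem:Psi} shows that $\Psi$ induces a diffeomorphism $Z_\T\to V^*/N$. The claim follows.

Thus $\Phi$ is a continuous bijection between compact Hausdorff spaces, and hence a homeomorphism. Its graph is the closure of a semialgebraic set, so $\Phi$ is semialgebraic.

It remains to check the differential. Suppose that $d\Phi_{y_0}(u)=0$. Let $\tau\in\T$, and let $\sigma$ be its parent. Applying $\alpha_\tau$ to the $\sigma$-component of $\Phi(y)$ gives
\[
\frac{\alpha_\tau(x)}{\alpha_\sigma(x)}=X_\tau(y)\cdot\exp(r_\tau)\frac{\alpha_\tau(g^\tau)}{\alpha_\sigma(g^\sigma)}.
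\]
At $y_0$, the first factor vanishes and the second is positive. Hence $\alpha_\tau(u)=0$ for all $\tau\in\T$, so $u$ is tangent to $F_\T$. Along $F_\T$, the components of $\Phi$ include the diffeomorphism $y\mapsto z(y)$. Therefore $u=0$. \qed

\section{Affine poset cyclohedra}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
Each proper pipe $\tau$ of $\tilde P$ is a connected poset with at most $n$ elements. Define $v_\tau$ as in Definition~\ref{dfn:v}, using the usual order on $\Z$ as the numbering. This choice is invariant under the shift by $n$. Put $\eta_k:=K!\,(5n)^k$, so that $c=\eta_{n+1}$, and let
\[
Q:=\{x\in V_c\mid v_\tau(x)\geq\eta_{|\tau|}\text{ for all proper pipes }\tau\}.
\]
There is one inequality for each shift class of proper pipes.

Let $\T$ be a maximal piping, so that it has $n-1$ shift classes. Its outermost pipes and the uncovered singletons partition $\Z$. If these blocks form $s$ shift classes, then $\T$ has at most $n-s$ classes. Hence $s=1$. So $\T$ consists of the shifts of a pipe $\sigma$ with $n$ elements and the shifts of a maximal piping of $\sigma$.

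The equations indexed by $\T$ therefore have a unique solution $x^\T\in V_c$, namely the extension of the point $x^\sigma$ of~\eqref{eq:rec}. By Lemma~\ref{lem:denom} and~\eqref{eq:K}, it is represented by an integer sequence. By the proof of Proposition~\ref{prop:real}, it is order-preserving on $\sigma$, satisfies $\diam_\sigma(x^\T)\leq\eta_n$, and strictly satisfies the inequalities of all pipes $\tau\subseteq\sigma$ that are not in $\T$.

For $a<b$, each value of $x^\T$ on $\sigma+bn$ exceeds each value on $\sigma+an$ by at least $c-\eta_n>\eta_n$. We have $\sigma+an\to\sigma+bn$, so by acyclicity no element of $\sigma+bn$ lies below an element of $\sigma+an$. Thus $x^\T$ is order-preserving on $\tilde P$. If a proper pipe $\tau$ meets two different shifts of $\sigma$, then~\eqref{eq:diam} gives $v_\tau(x^\T)>\eta_n\geq\eta_{|\tau|}$.

We conclude that $x^\T$ is a simple vertex of $Q$ whose tight inequalities are exactly those of $\T$. By~\cite[Theorem~1.12]{Gal}, removing one class from $\T$ leaves a piping that lies in a second maximal piping. So every edge at $x^\T$ ends at another such vertex. Since the graph of $Q$ is connected, $Q$ is a simple polytope with vertices $x^\T$, and its faces are indexed by the pipings of $\tilde P$.
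\end{proof}

\end{document}
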